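\documentclass{amsart}
\usepackage{mathptmx, amscd, amssymb, amsmath, enumerate, hyperref}

\DeclareMathAlphabet{\mathcal}{OMS}{cmsy}{m}{n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\tilde{\widetilde}
\def\to{\longrightarrow}

\def\cd{\operatorname{cd}}
\def\Div{\operatorname{div}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}

\def\fraka{\mathfrak{a}}
\def\frakm{\mathfrak{m}}
\def\frakp{\mathfrak{p}}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
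\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}

\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calI{\mathcal{I}}
\def\calJ{\mathcal{J}}
\def\calK{\mathcal{K}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calQ{\mathcal{Q}}
\def\calS{\mathcal{S}}
\def\calV{\mathcal{V}}

\begin{document}
\title[Solid closure and localization]{Solid closure does not commute with localization in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a polynomial ring or a power series ring in sufficiently many variables over a field of characteristic zero, we show that Hochster's solid closure does not commute with localization at a prime ideal. The failure comes from a family of affine line bundles over complex projective fivefolds, whose cohomological dimension drops along infinitely many divisors in the base. The main ingredients are a criterion for lifting sections to all infinitesimal neighborhoods, formulated in terms of a nef divisor with real coefficients, and a construction that transports the resulting cohomology classes to polynomial rings.
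\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{section:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $R$ be a noetherian ring, $I=(g_1,\dots,g_r)$ an ideal, and $f$ an element of $R$. These data determine the \emph{forcing algebra}
\[
B = R[u_1,\dots,u_r]/(g_1u_1+\dots+g_ru_r-f).
\]
An algebra over a domain $R$ is \emph{solid} if it admits a nonzero $R$-linear map to $R$. Following Hochster \cite{Hochster}, the element $f$ belongs to the \emph{solid closure} $I^\star$ if $B\otimes_RR'$ is solid over $R'$ whenever $R'$ is the quotient, by a minimal prime, of the completion of $R$ at a maximal ideal. When $(R,\frakm)$ is a complete local domain of dimension $d$, the condition is that $H^d_\frakm(B)\neq0$. For each prime ideal $\frakp$ of $R$, one has an inclusion
\begin{equation}
\label{equation:localization}
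I^\star R_\frakp \ \subseteq\ (IR_\frakp)^\star,
\end{equation}
and the localization problem asks whether this is an equality.

For finitely generated algebras over a field of positive characteristic, solid closure is tight closure, \cite[\S8]{Hochster}, and Brenner and Monsky \cite{BM} showed that it need not commute with localization. Their example is a one-parameter family of two-dimensional graded rings of characteristic two, in which $f$ lies in the closure of $I$ on the generic fiber, but not on the special fibers. As they point out, \cite[\S4]{BM}, this mechanism is unavailable in characteristic zero: solid closure of homogeneous primary ideals in dimension two is then governed by a Harder-Narasimhan filtration, \cite[Theorem~2.3]{Brenner:plus}, and semistability is an open condition. In higher dimension, solid closure in characteristic zero is much less understood. Roberts \cite{Roberts} discovered that it is nontrivial even in a polynomial ring in three variables, but, as far as we know, it has remained open whether~\eqref{equation:localization} can be strict for a ring containing $\QQ$. We show that it can, and that this happens in regular rings:

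\begin{theorem}
\label{theorem:main}
Let $\FF$ be a field of characteristic zero, and let $R$ be the polynomial ring or the power series ring over $\FF$ in the $40$ variables $x_0,\dots,x_{11},y_0,\dots,y_{27}$. Set $\frakp=(x_0,\dots,x_{11})$. Then there exists an ideal $I$ of $R$, generated by polynomials over $\QQ$, such that
\[
I^\star R_\frakp \ \neq\ (IR_\frakp)^\star.
\]
\end{theorem}

The theorem has no counterpart in positive characteristic, where every ideal of such a ring is solidly closed. For the same reason it says nothing about tight closure in characteristic zero, which is trivial on regular rings; the two operations are known to differ already in dimension two, \cite{BK}.

Brenner and Monsky also interpret their example as a drop in the cohomological dimension of an open subset of $\Spec B$ on the special fibers, and leave open whether such behavior is possible in characteristic zero, \cite[\S4]{BM}. Over the complex numbers, we obtain a one-parameter family with infinitely many such drops:

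\begin{theorem}
\label{theorem:line}
There exist $f,g_1,\dots,g_r$ in $\CC[t][x_0,\dots,x_{11}]$, homogeneous in the variables~$x_i$, whose forcing algebra $B$ has the following property: the module
\[
H^{12}_{(x_0,\dots,x_{11})}\big(B\otimes_{\CC[t]}\kappa\big)
\]
is nonzero when $\kappa=\CC(t)$, and is zero for infinitely many residue fields $\kappa=\CC[t]/(t-c)$.
\end{theorem}

Thus the complement of $V(x_0,\dots,x_{11})$ has cohomological dimension $11$ in the generic fiber, and at most $10$ in infinitely many closed fibers. In contrast with \cite{BM}, we do not assert that these closed fibers are affine. Both theorems are deduced from the construction behind the following statement, in which $\cd$ denotes coherent cohomological dimension:

\begin{theorem}
\label{theorem:cd}
There exist a dense open subset $\Sigma$ of $\CC^{27}$, a smooth projective family of fivefolds $X\to\Sigma$, and a torsor $T\to X$ under a line bundle, such that $\cd T_b=5$ for very general~$b\in\Sigma$, while $\cd T_b\le4$ for a Zariski dense set of points $b\in\Sigma$.
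\end{theorem}

The link between solid closure and the cohomological dimension of torsors is due to Brenner, \cite{Brenner:bundles}. In \S\ref{section:solid}, we express maximal cohomological dimension as the existence of a section of a line bundle on a formal neighborhood, and construct such sections one thickening at a time. The positivity required for this is the nefness of a divisor with \emph{real} coefficients. In \S\ref{section:realization}, we pass from torsors on an arbitrary smooth projective variety to ideals in a polynomial ring.

The examples are built in \S\ref{section:family}. Lesieutre \cite{Lesieutre} showed that nefness of real divisors is not a Zariski open condition, using blowups of the plane; we use a version of his example with quadratic irrationalities, of the kind considered by Ciliberto, Miranda, and Ro\'e \cite{CMR}. The difficulty is that an ideal carries only integral data, so that the irrational divisor has to be imposed by the geometry. We arrange this with a projective bundle over an abelian surface, as in Cutkosky's examples of irrational Zariski decompositions \cite{Cutkosky}. The three theorems are proved in \S\ref{section:localization}, and \S\ref{section:examples} illustrates the role of the ingredients.

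%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solid cohomology classes}
\label{section:solid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Besides the local cohomology criterion quoted above, \cite[Corollary~2.4]{Hochster}, we use two facts about a homomorphism $R\to R'$ of noetherian rings. If both rings are domains, and $B$ is solid over $R$, then $B\otimes_RR'$ is solid over $R'$, \cite[Theorem~2.12]{Hochster}. In general, solid closure is \emph{persistent}, i.e., $I^\star R'\subseteq(IR')^\star$, \cite[Theorem~5.6]{Hochster}. In the graded case, these give:

\begin{lemma}
\label{lemma:graded}
Let $S$ be a standard graded domain, finitely generated over a field, and let $\widehat{S}$ be its completion at the homogeneous maximal ideal $\frakm$. Let $f$ and $g_1,\dots,g_r$ be homogeneous elements with forcing algebra $B$, and set $I=(g_1,\dots,g_r)$. The following are equivalent:
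\begin{enumerate}[\quad\rm(1)]
\item $f\in I^\star$.
\item $f\in(I\widehat{S})^\star$, that is, $H^{\dim S}_\frakm(B)\neq0$.
\item There is a homogeneous $S$-linear map $\theta\colon B\to S$ with $\theta(1)\neq0$.
\item $B$ is solid over $S$.
\end{enumerate}
If $S$ is a polynomial ring, these conditions are unaffected by extending the ground field.
\end{lemma}

\begin{proof}
Here $B$ is graded by $\deg u_l=\deg f-\deg g_l$. Since $\widehat{S}=\prod_jS_j$ is a domain, (1) implies~(2). Assuming (2), we have a nonzero $S$-linear map $\theta\colon B\to\widehat{S}$. After composing with multiplication by an element of $B$, we may assume that $\theta(1)\neq0$. The homogeneous components of $\theta$ are $S$-linear maps $B\to S$, and one of them is as in (3). That (3) implies~(4) is clear, and (4) implies (1) since solidity is preserved by base change.

Condition (4) ascends along a field extension $\FF\subseteq\FF'$. It also descends: restrict a nonzero linear map $B\otimes_\FF\FF'\to S\otimes_\FF\FF'$ to $B$, and apply a suitable $\FF$-linear map $\FF'\to\FF$.
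\end{proof}

For the rest of this section, $X$ is a smooth irreducible complex projective variety, and $\calL$ is a line bundle on $X$. The formal completion of $\Spec_X(\Sym\calL)$ along its zero section has structure sheaf $\prod_{k\ge0}\calL^k$. If a class $\alpha\in H^1(X,\calL)$ is represented by a cocycle $(\alpha_{ij})$ on an open cover $\{U_i\}$, then the units $\exp(\alpha_{ij})$ define a line bundle on this formal scheme, which depends only on $\alpha$ up to isomorphism. We are interested in the sections of its twists.

\begin{definition}
Let $\calA$ be a line bundle on $X$. An \emph{$\alpha$-series with values in $\calA$} is a collection of formal sums
\[
\Theta_i=\sum_{k\ge0}\theta_{i,k},\qquad \theta_{i,k}\in H^0(U_i,\calA\otimes\calL^k),
\]
such that $\Theta_i=\exp(\alpha_{ij})\,\Theta_j$ on $U_i\cap U_j$. The class $\alpha$ is \emph{solid} if there is a nonzero $\alpha$-series with values in some line bundle.
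\end{definition}

By the preceding discussion, any cover and any cocycle representing $\alpha$ may be used to test solidity. Its geometric meaning is as follows:

\begin{lemma}
\label{lemma:cd}
Let $\pi\colon T\to X$ be the $\calL$-torsor with class $\alpha$, and let $d=\dim X$. Then $\cd T\le d$, with equality if and only if $\alpha$ is solid.
\end{lemma}

\begin{proof}
As $\pi$ is affine, we have $\cd T\le d$, and each coherent sheaf on $T$ is a quotient of a direct sum of line bundles pulled back from $X$. Hence $\cd T=d$ precisely if
\[
H^d\big(T,\pi^*(\omega_X\otimes\calA^{-1})\big)\neq0
\]
for some $\calA$. By Serre duality, the dual of this vector space is $\Hom_{\calO_X}(\pi_*\calO_T,\calA)$. Over $U_i$ the torsor has a coordinate $u_i$, which is a section of $\pi^*\calL$, and $u_i=u_j+\alpha_{ij}$. A homomorphism $\theta\colon\pi_*\calO_T\to\calA$ over $U_i$ amounts to an arbitrary choice of the sections $\theta(u_i^k)$ of $\calA\otimes\calL^k$. Such local homomorphisms glue if and only if the sums $\sum_k\theta(u_i^k)/k!$ form an $\alpha$-series.
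\end{proof}

The only obstruction to solidity that we need is the following. It is the ampleness argument that underlies the theory in dimension two, \emph{cf.}~\cite{Brenner:bundles}.

\begin{lemma}
\label{lemma:curve}
If $\calQ$ is a line bundle of negative degree on a smooth complex projective curve~$C$, then no nonzero class $\alpha\in H^1(C,\calQ)$ is solid.
\end{lemma}

\begin{proof}
Let $0\to\calQ\to\calV\to\calO_C\to0$ be the extension defined by $\alpha$, with local lifts $\epsilon_i$ of~$1$ satisfying $\epsilon_j-\epsilon_i=\alpha_{ij}$. A line subbundle of $\calV$ of nonnegative degree would split the extension. Thus every nonzero quotient bundle of $\calV^\vee$ has positive degree, which implies that $\calV^\vee$ is ample, \cite[Theorem~2.4]{Hartshorne}. In characteristic zero the dual of $\Sym^k\calV$ is $\Sym^k(\calV^\vee)$, so Serre duality shows, as in \cite[\S2]{BBLSZ}, that
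\[
H^0(C,\calA\otimes\Sym^k\calV)=0\quad\text{for }k\gg0.
\]
Given an $\alpha$-series with values in $\calA$, the products $\exp(\epsilon_i)\Theta_i$ agree on overlaps. Their parts of degree $k$, namely $\sum_{j\le k}\theta_{i,j}\,\epsilon_i^{k-j}/(k-j)!$, therefore vanish for $k\gg0$. Hence all $\theta_{i,j}$ are zero.
\end{proof}

\subsection*{Lifting sections to thickenings}

The obstruction to extending an $\alpha$-series from order $k-1$ to order $k$ lies in $H^1(X,\calA\otimes\calL^k)$. When $\calL$ is not nef these groups need not vanish, and we work instead with subsheaves cut out by multiplier ideals. Recall that if a singular hermitian metric is given locally by $e^{-\phi}$, then its multiplier ideal $\calJ(\phi)$ consists of the holomorphic germs $u$ with $|u|^2e^{-2\phi}$ integrable. We use the following, see \cite[Proposition~5.7 and Theorem~5.11]{Demailly}:

\begin{theorem}[Nadel]
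\label{theorem:nadel}
Let $\calN$ be a line bundle on $X$ with a singular hermitian metric~$e^{-\phi}$ whose curvature current dominates a K\"ahler form. Then $\calJ(\phi)$ is coherent, and
\[
H^i(X,\omega_X\otimes\calN\otimes\calJ(\phi))=0\quad\text{for }i>0.
\]
\end{theorem}

By GAGA, we may regard $\calJ(\phi)$ as an algebraic sheaf of ideals. Our criterion for solidity takes the following form:

\begin{proposition}
\label{proposition:lifting}
Let $\calM_0$, $\calM_1$, and $\calG$ be invertible subsheaves of $\calL$ with $\calL=\calM_0+\calG$, and let $0<\tau<1$ be a real number. Suppose that $\calG$ and the real class
\[
(1-\tau)\,c_1(\calM_0)+\tau\,c_1(\calM_1)
\]
are nef. Then each class $\alpha$ in the image of $H^1(X,\calM_1)\to H^1(X,\calL)$ is solid.
\end{proposition}

\begin{proof}
In a local trivialization of $\calL$, let $m_0$, $m_1$, and $g$ be generators of the three subsheaves, and set
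\[
\phi=\log\max\big\{\,|m_0|^{1-\tau}|m_1|^\tau,\ |g|\,\big\}.
\]
Other choices change $\phi$ by a locally bounded function, so $\calJ_k=\calJ(k\phi)$ is a globally defined sheaf of ideals, with $\calJ_0=\calO_X$. At each point, either $m_0$ or $g$ is a unit. In both cases $|m_1|e^{-\phi}$ is bounded near the point, so $m_1\calJ_k\subseteq\calJ_{k+1}$. In other words,
\begin{equation}
\label{equation:stable}
\calM_1\cdot\calJ_k\calL^k\ \subseteq\ \calJ_{k+1}\calL^{k+1}.
\end{equation}

Choose an ample line bundle $\calH$ such that $\calA=\omega_X\otimes\calH$ has a nonzero section, and give $\calH$ a smooth metric whose curvature $\omega$ is a K\"ahler form. We claim that
\begin{equation}
\label{equation:vanishing}
H^1(X,\calA\otimes\calJ_k\calL^k)=0\quad\text{for each }k\ge1.
\end{equation}
Fix $0<\epsilon<1/k$. By the nefness hypotheses, there are smooth metrics on $\calM_0$, $\calM_1$, and $\calG$, with local weights $\psi_0$, $\psi_1$, and $\psi$, such that the curvature forms of $(1-\tau)\psi_0+\tau\psi_1$ and of~$\psi$ are at least $-\epsilon\omega$. The functions
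\[
\max\big\{(1-\tau)(\psi_0+\log|m_0|)+\tau(\psi_1+\log|m_1|),\ \psi+\log|g|\big\}
\]
are then the weights of a singular metric on $\calL$. Its curvature is at least $-\epsilon\omega$, since a maximum of plurisubharmonic functions is plurisubharmonic, and its weights differ from $\phi$ by locally bounded functions. Theorem~\ref{theorem:nadel}, applied to $\calH\otimes\calL^k$, now gives~\eqref{equation:vanishing}.

Represent $\alpha$ by a cocycle with values in $\calM_1$, and let the $\theta_{i,0}$ be the restrictions of a nonzero section of $\calA$. Suppose that sections $\theta_{i,j}$ of $\calA\otimes\calJ_j\calL^j$ have been chosen for $j<k$, so that their sums $\Theta_i$ satisfy the gluing condition in degrees less than $k$. The degree $k$ parts of
\[
\Theta_i-\exp(\alpha_{ij})\,\Theta_j
\]
form a cocycle, which has values in $\calA\otimes\calJ_k\calL^k$ by~\eqref{equation:stable}. It is a coboundary by~\eqref{equation:vanishing}, and this provides the sections $\theta_{i,k}$. Induction on $k$ yields a nonzero $\alpha$-series.
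\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Realization in a polynomial ring}
\label{section:realization}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $I=(g_1,\dots,g_r)$ be a proper homogeneous ideal of height at least two in a polynomial ring $R$, and let $\calI$ be the associated sheaf of ideals on $\PP^n$. Let $f$ be a form of degree $d$ that is a section of $\calI(d)$. The generators define an exact sequence
\begin{equation}
\label{equation:syzygy}
0\to\calE\to\calF\to\calI(d)\to0,\qquad \calF=\bigoplus_l\calO_{\PP^n}(d-\deg g_l)\,e_l.
\end{equation}
Choose local lifts $v_i\in H^0(U_i,\calF)$ of $f$. The cocycle $(v_j-v_i)$ represents the coboundary of~$f$, which we denote by $\tilde{\alpha}\in H^1(\PP^n,\calE)$.

Linear maps on the forcing algebra are conveniently described by generating functions. Set $\partial=\sum_lg_l\,\partial/\partial e_l$. For an $R$-algebra $S$, an $R$-linear map $\theta\colon R[u_1,\dots,u_r]\to S$ factors through $B$ if and only if
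\begin{equation}
\label{equation:generating}
\partial\Theta=f\Theta,\quad\text{where }\ \Theta=\sum_\nu\theta(u^\nu)\,\frac{e^\nu}{\nu!};
\end{equation}
indeed, the coefficient of $e^\nu/\nu!$ in $\partial\Theta-f\Theta$ is the value of $\theta$ on $u^\nu(\sum g_lu_l-f)$. Note also that $\partial\exp(v_i)=f\exp(v_i)$.

The sheaf $\calE$ is a subbundle of $\calF$ on the open set $P=\PP^n\setminus V(I)$. By a \emph{model} of $\PP(\calE)$, we mean a smooth projective variety $Z$ with a birational morphism to the closure of $\PP(\calE|_P)$ in the scheme $\PP(\calE)$ of invertible quotients of $\calE$. It comes with a projection $\pi\colon Z\to\PP^n$, and a surjection $\pi^*\calE\to\calO_Z(1)$.

\begin{lemma}
\label{lemma:model}
Suppose the ground field is $\CC$. If the image of $\tilde{\alpha}$ in $H^1(Z,\calO_Z(1))$ is solid for some model $Z$, then $f\in I^\star$.
\end{lemma}

\begin{proof}
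Take a nonzero series for this class on the cover $\{\pi^{-1}U_i\}$, with values in $\calA$. The line bundle $\calO_Z(1)\otimes\pi^*\calO(c)$ is big for $c\gg0$, so there is a nonzero map $\calA\to\calO_Z(m)\otimes\pi^*\calO(\mu)$ for some positive integers $m$ and $\mu$. Applying this map, and shifting the index $k$ by $m$, we may assume that $\calA=\pi^*\calO(\mu)$.

Over $P$, we have $\pi_*\calO_Z(k)=\Sym^k\calE$. Thus each $\Theta_i$ is a section of $\prod_k(\Sym^k\calE)(\mu)$ on~$U_i\cap P$, and, in particular, is killed by $\partial$. Since $\Theta_i=\exp(v_j-v_i)\Theta_j$, the products $\exp(v_i)\Theta_i$ glue to a nonzero section $\Theta$ of $\prod_k(\Sym^k\calF)(\mu)$ over $P$, with $\partial\Theta=f\Theta$. The complement of~$P$ has codimension at least two, so the coefficients of $\Theta$ are polynomials. By~\eqref{equation:generating}, the forcing algebra is solid, and Lemma~\ref{lemma:graded} applies.
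\end{proof}

We next associate an ideal to a cohomology class on a subvariety of $\PP^n$. The point is to make the syzygies that are irrelevant to the class highly positive.

\begin{construction}
\label{construction:realization}
Let $X\subsetneq\PP^n$ be a smooth geometrically irreducible subvariety of dimension at least two, over a field of characteristic zero, with ideal sheaf $\calI_X$. Let $\calL$ be a line bundle on $X$, and $\alpha\in H^1(X,\calL)$. Choose coordinates so that $x_0=x_1=0$ has codimension two in $X$, and write $\calL=\fraka(c)$, with $\fraka\subseteq\calO_X$ an invertible sheaf of ideals. Choose forms $a_1,\dots,a_l$ that generate $\fraka$, and forms $q_1,\dots,q_{l'}$ that generate $\calI_X$, all of the same positive degree~$e$. For an integer $h\ge1$, set $d=c+2h$, and
\[
I=(x_0^h,x_1^h)(a_1,\dots,a_l)+(q_1,\dots,q_{l'}).
\]
Then $(\calI/\calI_X)(d)=(x_0^h,x_1^h)\calL(2h)$. With respect to the evident $2l+l'$ generators, the sequence~\eqref{equation:syzygy} maps to a Koszul sequence on $X$:
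\begin{equation}
\label{equation:diagram}
\CD
0@>>>\calE@>>>\calF@>>>\calI(d)@>>>0\\
@. @VV{\lambda}V @VV{\rho}V @VVV\\
0@>>>\calL@>>>\calL(h)^{\oplus2}@>{(x_0^h,\,x_1^h)}>>(x_0^h,x_1^h)\calL(2h)@>>>0.
\endCD
\end{equation}
Here $\rho$ is given by $(a_1,\dots,a_l)$ on each of the first two groups of summands, and by zero on the third. If $f\in H^0(\PP^n,\calI(d))$ is such that $\lambda$ carries its coboundary $\tilde{\alpha}$ to $\alpha$, we call the pair~$(I,f)$ a \emph{realization} of $\alpha$. We write $\calK=\ker\lambda$.
\end{construction}

\begin{lemma}
\label{lemma:kernel}
The map $\lambda$ is surjective. Given an integer $\delta$, for each $h\gg0$ there is a realization of $\alpha$, and the sheaf $\calK(-\delta)$ is globally generated.
\end{lemma}

\begin{proof}
The form $f$ exists once $H^1(X,\calL(h))$ and $H^1(\PP^n,\calI_X(d))$ vanish. Let $\calS$ and $\calS'$ be the kernels of the surjections
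\[
\calO_{\PP^n}(c-e)^{\oplus l}\to\calL\quad\text{and}\quad\calO_{\PP^n}(c-e)^{\oplus l'}\to\calI_X(c);
\]
these do not depend on $h$. The map $\rho$ is surjective with kernel $\calS(h)^{\oplus2}\oplus\calO_{\PP^n}(d-e)^{\oplus l'}$, and the last summand maps onto the kernel $\calI_X(d)$ of the right vertical map in~\eqref{equation:diagram}. The snake lemma shows that $\lambda$ is surjective, and gives an exact sequence
\[
0\to\calS'(2h)\to\calK\to\calS(h)^{\oplus2}\to0.
\]
For $h\gg0$, the outer terms are globally generated and have no higher cohomology, even after twisting by $-\delta$.
\end{proof}

The main result of this section compares the two notions of solidity:

\begin{theorem}
\label{theorem:realization}
Let $(I,f)$ be a realization of $\alpha\in H^1(X,\calL)$ over $\CC$.
\begin{enumerate}[\quad\rm(1)]
\item If $f\in I^\star$, then $\alpha$ is solid.
\item Let $\calM_0,\calM_1\subseteq\calL$ be invertible subsheaves, and $\calG\subseteq\calL$ a globally generated subsheaf, such that $\calL=\calM_0+\calG$, and $\alpha$ comes from $H^1(X,\calM_1)$. Suppose that
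\[
(1-\tau)\,c_1(\calM_0)+\tau\,c_1(\calM_1)
\]
is nef for some $0<\tau<1$, and that $\calK(-\delta)$, $\calM_0^{-1}(\delta)$, and $\calM_1^{-1}(\delta)$ are globally generated for some $\delta\ge0$. Then $f\in I^\star$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $S$ be the homogeneous coordinate ring of $X$. Persistence and Lemma~\ref{lemma:graded} give a homogeneous linear map $\theta\colon B\to S$, of some degree $\mu$, with $\theta(1)\neq0$. Its generating function $\Theta$ is a section of $\prod_k(\Sym^k\calF|_X)(\mu)$, and $\exp(-v_i)\Theta$ is killed by $\partial$, in view of~\eqref{equation:generating}. Let $\Theta_i$ be the image of $\exp(-v_i)\Theta$ under $\Sym\rho$. By~\eqref{equation:diagram}, it is killed by the derivation of $\Sym(\calL(h)^{\oplus2})$ defined by $(x_0^h,x_1^h)$. Away from $x_0=x_1=0$, the kernel of this derivation is $\Sym\calL$, as the characteristic is zero. The excluded locus has codimension two, so the terms of $\Theta_i$ are sections of $\calL^k(\mu)$ on all of $U_i\cap X$. Finally,
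\[
\Theta_i=\exp\big(\lambda(v_j-v_i)\big)\,\Theta_j.
\]
We have obtained an $\alpha$-series with nonzero constant term $\theta(1)$.

For (2), consider the preimages of $\calM_0$, $\calM_1$, and $\calG$ under $\lambda$. These subsheaves of $\calE$ contain~$\calK$, and agree with $\calE$ away from $X$. Choose a model $Z$ on which they generate invertible subsheaves $\calM'_0$, $\calM'_1$, and $\calG'$ of $\calO_Z(1)$. Then $\calO_Z(1)=\calM'_0+\calG'$. The class $\tilde{\alpha}$ maps to zero in $H^1(X,\calL/\calM_1)$, so it comes from $H^1(\PP^n,\lambda^{-1}\calM_1)$, and its image on $Z$ comes from~$H^1(Z,\calM'_1)$. By Proposition~\ref{proposition:lifting} and Lemma~\ref{lemma:model}, it remains to verify that $\calG'$ and
\[
(1-\tau)\,c_1(\calM'_0)+\tau\,c_1(\calM'_1)
\]
are nef.

Let $C\to Z$ be a morphism from a smooth projective curve, and write $\deg$ for the degree of the pullback of a line bundle to $C$. The line bundle $\calG'|_C$ is a quotient of the pullback of $\lambda^{-1}\calG$. Hence it receives a nonzero map from the pullback of $\calK$, or else from that of $\calG$. Both are globally generated, so $\deg\calG'\ge0$. Likewise, for $i=0,1$, there are two possibilities. If the pullback of $\calK$ maps nontrivially to $\calM'_i|_C$, then
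\[
\deg\calM'_i\ \ge\ \deg\calO_{\PP^n}(\delta)\ \ge\ 0.
\]
Otherwise, $\calM'_i|_C$ is a quotient of the pullback of $\calM_i$, viewed as a sheaf on $\PP^n$; in that case $C$ maps into $X$, and $\deg\calM'_i=\deg\calM_i$. Consequently, if $C$ does not map into $X$, both degrees $\deg\calM'_i$ are nonnegative. If it does, then $\deg\calM'_i\ge\deg\calM_i$ for both $i$, because $\calM_i^{-1}(\delta)$ is globally generated. The required nefness follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A family of fivefolds}
\label{section:family}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now construct classes for which the nefness hypothesis in Theorem~\ref{theorem:realization} holds very generally, and whose solidity fails along infinitely many divisors. From here on,
\[
\tau=2-\sqrt3.
\]

\subsection*{Twelve points in the plane}

Let $Y=Y_p$ be the blowup of $\PP^2$ at an ordered set $p$ of twelve distinct points, with $H$ the class of a line, and $E_1,\dots,E_{12}$ the exceptional curves. Set
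\[
Q_1=2H-E_1-\dots-E_6,\qquad Q_2=2H-E_7-\dots-E_{12},\qquad\Gamma=Q_1+Q_2,
\]
so that $Q_1^2=Q_2^2=-2$ and $Q_1\cdot Q_2=4$. For a real number $t$, set
\[
D_t=(1-t)Q_1+(3-t)Q_2=D_0-t\,\Gamma.
\]
A direct calculation gives
\begin{equation}
\label{equation:pairing}
D_\tau\cdot(aQ_1+bQ_2)=(6+2\sqrt3)(a-\tau b).
\end{equation}
The first two parts of the next lemma are an adaptation of \cite[\S3]{Lesieutre}; we include a proof, since we need a different divisor, as well as the classes of the curves.

\begin{lemma}
\label{lemma:plane}
Over $\CC$, the following hold:
\begin{enumerate}[\quad\rm(1)]
\item If the $24$ affine coordinates of $p$ are algebraically independent over $\QQ$, then $D_\tau$ is nef.
\item There are distinct irreducible hypersurfaces $V_1,V_2,\dots$ in the space of configurations such that, over a dense open subset of $V_m$, the surfaces $Y_p$ contain a family of smooth rational curves of class $a_mQ_1+b_mQ_2$. Here $0<a_m<\tau b_m$, and $b_m$ tends to infinity.
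\item For general $p$, the line bundle $\calO_Y(\Gamma)$ is globally generated, with $h^0=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a class $v$ with $v^2=-2$, write $r_v(x)=x+(x\cdot v)v$. Set $\Phi=r_{Q_2}r_{Q_1}$. Applying $r_{Q_1}$ and $r_{Q_2}$ alternately to $Q_2$ gives the classes $aQ_1+bQ_2$ with
\[
(a,b)=(0,1),\ (4,1),\ (4,15),\ (56,15),\ (56,209),\ \dots,
\]
whose entries form the increasing sequence defined by $n_{j+1}=4n_j-n_{j-1}$. Write
\[
c_m=\Phi^m(Q_2)=a_mQ_1+b_mQ_2.
\]
For $m<0$, the class $c_m$ is the negative of a class in this list, so $c_m\cdot H<0$. The classes
\[
D_\tau=(\sqrt3-1)Q_1+(\sqrt3+1)Q_2\quad\text{and}\quad D'=(\sqrt3+1)Q_1+(\sqrt3-1)Q_2
\]
are eigenvectors of $\Phi$, with eigenvalues $\Lambda=7+4\sqrt3$ and $\Lambda^{-1}$ respectively. In particular, $D_\tau\cdot c_m=\Lambda^{-m}D_\tau\cdot Q_2<0$, so $a_m<\tau b_m$ by~\eqref{equation:pairing}.

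Choose complex numbers $t_1,\dots,t_{12}$ whose only $\QQ$-linear relation is $t_7+\dots+t_{12}=0$, and let $p^{(0)}$ consist of the points $(t_i,t_i^3)$ on the cuspidal cubic $y=x^3$. A smooth rational curve of self-intersection at most $-2$ on $Y_{p^{(0)}}$ has nonpositive intersection with the strict transform of the cubic, by adjunction. It is therefore disjoint from it, and has self-intersection $-2$. If its class is $dH-\sum\mu_iE_i$, then $\sum\mu_i=3d$, and its equation restricts on the cubic to a scalar multiple of $\prod(t-t_i)^{\mu_i}$. The restriction of an equation of degree $d$ has no term in $t^{3d-1}$, so $\sum\mu_it_i=0$, and the class must be $Q_2$. In particular, no three of the points are collinear. The last six points lie on a conic, as the conics restrict to the span of $1,t,t^2,t^3,t^4,t^6$. This conic is smooth, and its strict transform $C$ is the only smooth rational curve on $Y_{p^{(0)}}$ of self-intersection at most $-2$.

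If no three of twelve distinct points are collinear, the quadratic transformation at the points with indices $i,j,k$ presents the same surface as another blowup at twelve distinct points, and changes the coordinates of each class by $r_{H-E_i-E_j-E_k}$. We have
\[
r_{Q_1}=r_vr_{v'}r_v,\quad\text{where } v=H-E_1-E_2-E_3\text{ and }v'=H-E_4-E_5-E_6,
\]
and similarly for $r_{Q_2}$. Starting from $p^{(0)}$, we claim that the quadratic transformations making up $\Phi^m$ can all be performed. At each stage, $C$ has positive multiplicity at the six points not involved in the current reflection $r_{Q_1}$ or $r_{Q_2}$, by the list above. A line through three of the points would have strict transform $C$, and so would contain exactly three of them; hence no three are collinear, as claimed. We obtain configurations $p^{(m)}$, and isomorphisms $Y_{p^{(0)}}\cong Y_{p^{(m)}}$ that carry each class $x$ to $\Phi^m(x)$.

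The class $\Phi^m(H)$ is thus nef on $Y_{p^{(m)}}$. By the openness of ampleness, it is nef on the geometric generic fiber of the family of blowups over $\QQ$. Since $H-\Gamma$ is fixed by $\Phi$, and $2\sqrt3\,\Gamma=D_\tau+D'$, the classes $2\sqrt3\,\Lambda^{-m}\Phi^m(H)$ converge to $D_\tau$. This proves (1).

For $m\ge1$, we have $\chi(\calO_Y(c_m))=0$ and $H^2(Y,\calO_Y(c_m))=0$. The locus where $c_m$ is effective is therefore defined locally by one determinant. Let $V_m$ be an irreducible component of this locus through $p^{(m)}$. For $m'>m$, the class $c_m$ on $Y_{p^{(m')}}$ corresponds to $c_{m-m'}$ on $Y_{p^{(0)}}$, which is not effective; so $p^{(m')}\notin V_m$. It follows that the $V_m$ are distinct hypersurfaces. At $p^{(m)}$, the linear system $|c_m|$ consists of the single smooth rational curve $C$. By semicontinuity and base change, the same holds on a neighborhood of $p^{(m)}$ in $V_m$, with the curves forming a flat family. This proves (2).

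For (3), a general $2\times3$ matrix of quadratic forms drops rank at twelve distinct points, whose ideal sheaf is the cokernel of an injection $\calO(-6)^{\oplus2}\to\calO(-4)^{\oplus3}$. For these points, $\calO_Y(\Gamma)$ is globally generated, has $h^0=3$, and has no higher cohomology. Together, these conditions are open.
\end{proof}

\subsection*{Forcing an irrational order of vanishing}

Let $A$ be the product of an elliptic curve over $\QQ$ with itself. Let $F_1$ and $F_2$ be the fibers of the projections through the origin $0$, and let $\Delta$ be the diagonal. Set
\[
A_t=3\big(F_1+3F_2+(t-2)(\Delta-F_1-F_2)\big).
\]
Then $A_t\cdot A_{t'}=18\big(3-(t-2)(t'-2)\big)$, and $A_t\cdot(F_1+F_2)>0$. On an abelian surface, a class that is positive on an ample divisor is nef if its square is nonnegative, and ample if its square is positive, \cite[\S1.5]{Lazarsfeld}. Hence $A_\tau$ is nef, while $A_1$ and $A_2$, being three times ample divisors, are very ample. Moreover,
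\begin{equation}
\label{equation:abelian}
A_t\cdot A_\tau=18\sqrt3\,(t-\tau).
\end{equation}
We fix trivializations of $\calO_A(A_0)$ and $\calO_A(A_1)$ at $0$; these induce one of $\calO_A(A_2)$. In what follows, pullbacks are often omitted from the notation.

\begin{construction}
\label{construction:fivefold}
Work over a field of characteristic zero. Let $Y$ be a blowup of twelve rational points as above, and let $s$ be a nonzero section of $\calO_Y(\Gamma)$. On $A\times Y$, set $L_t=A_t+D_t$, and consider the fivefold
\[
W=\PP\big(\calO(L_0)\oplus\calO(L_1)\big)\to A\times Y.
\]
The summands give fiber coordinates $w$ and $z$, which are sections of $\calO_W(1)\otimes\calO(-L_0)$ and $\calO_W(1)\otimes\calO(-L_1)$ respectively. Let $Y'\cong Y$ be the section over $\{0\}\times Y$ defined by $z=sw$.

Choose a line bundle $\calB$ on $Y$, and a nonzero section $\gamma$ of $\calB$, such that $\calB(D_2)$ is globally generated. The line bundle $\calN=\calO_W(2)\otimes\calB(-L_0)$ has the invertible subsheaves
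\[
\calM_0=\calN(-\Div(\gamma w^2))\cong\calO(L_0)\quad\text{and}\quad\calM_1=\calN(-\Div(\gamma zw))\cong\calO(L_1).
\]
Fix a section $\sigma_1$ of $\calO_A(A_1)$ with $\sigma_1(0)=1$. For sections $\sigma$ of $\calO_A(A_2)$ and $\beta$ of $\calB(D_2)$,
\[
\beta\,\big(\sigma z^2-\sigma(0)\,\sigma_1szw\big)
\]
is a section of $\calN$ that vanishes on $Y'$. Choose finitely many of these with no common zero on the divisor $w=0$, and let $\calG\subseteq\calN$ be the subsheaf that they generate. We have $\calG=\calN$ near $w=0$, and $\calM_1\subseteq\calM_0$ where $w\neq0$. It follows that
\[
\calM_1\ \subseteq\ \calM_0+\calG,
\]
and that $\calM_0+\calG=\calN$ where $\gamma\neq0$.

Choose a birational morphism $X\to W$ from a smooth projective variety, which is an isomorphism over the open set $\gamma\neq0$, such that $\calM_0+\calG$ generates an invertible subsheaf $\calL$ of the pullback of $\calN$. We use the same symbols $\calM_0$, $\calM_1$, and $\calG$ for the induced subsheaves of $\calL$. Thus $\calL=\calM_0+\calG$, and $\calG$ is globally generated.

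Lastly, set $E=E_{12}$. Since $D_1=2Q_2$, the line bundle $\calO_E(D_1+E)$ has degree one. Let $\eta$ be a nonzero section, and let $\alpha_Y\in H^1(Y,\calO_Y(D_1))$ be its coboundary for the sequence
\begin{equation}
\label{equation:class}
0\to\calO_Y(D_1)\to\calO_Y(D_1+E)\to\calO_E(D_1+E)\to0.
\end{equation}
Define $\alpha\in H^1(X,\calL)$ to be the image of $\sigma_1\alpha_Y\in H^1(X,\calM_1)$.
\end{construction}

The class $(1-\tau)c_1(\calM_0)+\tau c_1(\calM_1)$ is the pullback of $A_\tau+D_\tau$, so it is nef whenever $D_\tau$ is nef. In the opposite direction, we have:

\begin{theorem}
\label{theorem:not:solid}
In Construction~\ref{construction:fivefold} over $\CC$, suppose that $Y$ contains a smooth irreducible curve $C$ of class $aQ_1+bQ_2$, with $b\ge2$ and $a<\tau b$. Suppose that the zeros of $s|_C$ are simple, that $\gamma|_C\neq0$, and that $s$ and $\gamma$ have no common zero on $C$. Then $\alpha$ is not solid.
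\end{theorem}

\begin{proof}
Represent $\alpha_Y$ by a cocycle on an affine cover $\{U_i\}$ of $Y$, and $\alpha$ by the induced cocycle on the preimages of the $U_i$. Suppose that $\Theta_i=\sum_k\theta_{i,k}$ is a nonzero $\alpha$-series with values in~$\calA$; as $X$ is irreducible, each $\Theta_i$ is nonzero. Let $N\subset X$ be the strict transform of the divisor $z=0$. Where $\gamma\neq0$, it is identified with $A\times Y$, and there we have $\calL|_N=\calO(L_0)$ and $\calO_N(-N)=\calO(L_1-L_0)$.

We first bound the order of vanishing of $\theta_{i,k}$ along $N$. If this order is $j<\infty$, then the leading term of $\theta_{i,k}$ restricts, for general $y\in U_i$, to a nonzero section of
\[
\calA|_{A\times\{y\}}\otimes\calO_A\big(kA_0+j(A_1-A_0)\big).
\]
Intersecting with the nef class $A_\tau$, and using~\eqref{equation:abelian}, we obtain
\[
\calA|_{A\times\{y\}}\cdot A_\tau+18\sqrt3\,(j-\tau k)\ \ge\ 0.
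\]
The first term does not depend on $i$, $k$, or $y$. After twisting $\calA$ by a fixed multiple of $N$, we may therefore assume that each $\theta_{i,k}$ is a section of $\calA\otimes\calL_k$, where
\[
\calL_k=\calL^k(-\lceil\tau k\rceil N).
\]
The cocycle has values in $\calM_1\subseteq\calL(-N)$, so multiplication by $\alpha_{ij}$ maps $\calL_k$ to $\calL_{k+1}$.

Next, we restrict to $C$. View $C$ as a curve in $Y'$; since $\gamma|_C\neq0$, it lifts to a closed immersion $C\to X$. The generators of $\calG$ vanish on $C$, so
\[
\calL|_C=\calM_0|_C=\calO_C(D_0),
\]
and the map $\calM_1|_C=\calO_C(D_1)\to\calL|_C$ is multiplication by $s$. The points of $C\cap N$ lie over the zeros of $s|_C$, where $X\to W$ is an isomorphism. Hence $N|_C$ is the reduced divisor $\Gamma_C=\Div(s|_C)$. Let $\calI_C$ be the ideal sheaf of $C$ in $X$, and let $j$ be the largest integer such that every $\theta_{i,k}$ lies in $\calI_C^j\,(\calA\otimes\calL_k)$. Reduce modulo $\calI_C^{j+1}$, embed the vector bundle $\calA\otimes\calI_C^j/\calI_C^{j+1}$ in a direct sum of line bundles, and project to a suitable summand $\calA'$. The result is a nonzero series on $C$ for the class $s\,\alpha_Y|_C$, whose terms are sections of
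\begin{equation}
\label{equation:terms}
\calA'\otimes\calO_C\big(kD_0-\lceil\tau k\rceil\Gamma_C\big).
\end{equation}

By~\eqref{equation:pairing} we have $D_\tau\cdot C<0$, so there is a rational number $t$ with $0<t<\tau$ and $D_t\cdot C<0$. Take a finite morphism $\nu\colon C'\to C$ of smooth curves such that $t\,\nu^*\Gamma_C$ is integral. Then
\[
\calQ=\nu^*\calO_C(D_0)\otimes\calO_{C'}(-t\,\nu^*\Gamma_C)
\]
has negative degree, and contains $\nu^*\calO_C(D_1)$. The pullback of~\eqref{equation:terms} lies in $\nu^*\calA'\otimes\calQ^k$, so the image of $\alpha_Y$ in $H^1(C',\calQ)$ is solid. By Lemma~\ref{lemma:curve}, this image is zero. Local sections of~$\calQ$, viewed in $\nu^*\calO_C(D_0)$, vanish at each point over $\Gamma_C$. As $\Gamma_C$ is reduced, the trace map carries $\nu_*\calQ$ into $\calO_C(D_0-\Gamma_C)=\calO_C(D_1)$, so that $\calO_C(D_1)$ is a direct summand of $\nu_*\calQ$. We conclude that $\alpha_Y|_C$ vanishes in $H^1(C,\calO_C(D_1))$.

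On the other hand, restricting~\eqref{equation:class} to $C$ shows that $\alpha_Y|_C$ is the coboundary of $\eta|_{C\cap E}$. The scheme $C\cap E$ has length $b\ge2$, while $\eta$ has a single simple zero, so $\eta|_{C\cap E}\neq0$. The coboundary map is injective, because
\[
(D_1+E)\cdot C=8a-3b<(8\tau-3)\,b<0.
\]
Thus $\alpha_Y|_C\neq0$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Failure of localization}
\label{section:localization}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to carry out the two constructions in a family. Set
\[
K_0=\QQ(y_1,\dots,y_{24})\quad\text{and}\quad K=\QQ(y_1,\dots,y_{27}).
\]
Let $Y$ be the blowup of the plane over $K_0$ at the points $(y_{2i-1},y_{2i})$, and let $s_1,s_2,s_3$ be a basis of $H^0(Y,\calO_Y(\Gamma))$; these sections have no common zero, by Lemma~\ref{lemma:plane}~(3). Perform Construction~\ref{construction:fivefold} over $K$ with
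\[
s=y_{25}s_1+y_{26}s_2+y_{27}s_3,
\]
and with $\calB$ and $\gamma$ defined over $K_0$. The resulting smooth fivefold $X$ embeds in $\PP^{11}_K$, by general projection. Choose $\delta\ge0$ such that $\calM_0^{-1}(\delta)$ and $\calM_1^{-1}(\delta)$ are globally generated. By Lemma~\ref{lemma:kernel}, the class $\alpha$ has a realization $(I,f)$ in $K[x_0,\dots,x_{11}]$ with $\calK(-\delta)$ globally generated.

These choices involve finitely many varieties, coherent sheaves, morphisms, and cocycles, so they extend over a dense open subset $\Sigma$ of $\AA^{27}_\QQ$. By generic flatness and generic smoothness, we may shrink $\Sigma$ so that the conditions imposed in Constructions~\ref{construction:realization} and~\ref{construction:fivefold} hold on every fiber, and so that $s_1,s_2,s_3$ have no common zero on any fiber. For each $b\in\Sigma(\CC)$, we then have an instance $(X_b,\calL_b,\alpha_b)$ of Construction~\ref{construction:fivefold}, and a realization $(I_b,f_b)$ of $\alpha_b$ in $\CC[x_0,\dots,x_{11}]$.

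\begin{proposition}
\label{proposition:family}
With this notation, the following hold:
\begin{enumerate}[\quad\rm(1)]
\item One has $f\in I^\star$ in $K[x_0,\dots,x_{11}]$. If the coordinates of $b$ are algebraically independent over $\QQ$, then $f_b\in I_b^\star$, and $\alpha_b$ is solid.
\item There are infinitely many irreducible hypersurfaces in $\Sigma(\CC)$, each having a dense open subset on which $\alpha_b$ is not solid, and $f_b\notin I_b^\star$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $b$ as in (1), the fiber over $b$ is obtained from the generic fiber by an embedding $K\to\CC$. The class $D_\tau$ is nef on it by Lemma~\ref{lemma:plane}~(1), so Theorem~\ref{theorem:realization}~(2) gives $f_b\in I_b^\star$. The other assertions follow from Theorem~\ref{theorem:realization}~(1) and Lemma~\ref{lemma:graded}.

For (2), consider the hypersurfaces $V_m\times\CC^3$, with $V_m$ as in Lemma~\ref{lemma:plane}~(2). As they are distinct, all but finitely many meet $\Sigma(\CC)$. Take $m$ large enough that, in addition, $b_m\ge2$ and $2(a_m+b_m)>H\cdot\calB$. For $p$ general in $V_m$, the curve $C\subset Y_p$ of class $a_mQ_1+b_mQ_2$ then has degree too large to be a component of $\Div(\gamma)$. By Bertini's theorem, a general linear combination of $s_1,s_2,s_3$ has simple zeros on $C$, none of which is a zero of $\gamma$. Since the curves $C$ form a family, the hypotheses of Theorem~\ref{theorem:not:solid} hold on a dense open subset of $V_m\times\CC^3$. There $\alpha_b$ is not solid, and hence $f_b\notin I_b^\star$ by Theorem~\ref{theorem:realization}~(1).
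\end{proof}

Note that the points in (2) are Zariski dense in $\CC^{27}$. We can now prove the theorems stated in the introduction:

\begin{proof}[Proof of Theorem~\ref{theorem:cd}]
Take $T$ to be the torsor defined by $\alpha$ over $\Sigma$, and combine Proposition~\ref{proposition:family} with Lemma~\ref{lemma:cd}.
\end{proof}

For the remaining proofs, multiply $f$ and the generators $g_l$ of $I$ by nonzero elements of~$K$ so that their coefficients lie in $\QQ[y_1,\dots,y_{27}]$. After shrinking $\Sigma$, this does not affect Proposition~\ref{proposition:family}.

\begin{proof}[Proof of Theorem~\ref{theorem:line}]
Restrict $f$ and the $g_l$ to a very general line in $\CC^{27}$, with coordinate~$t$. The line lies in no hypersurface defined over $\QQ$, so it determines an embedding $K\to\CC(t)$. It also meets each of the hypersurfaces in Proposition~\ref{proposition:family}~(2) within the given open subset, and at pairwise distinct points. Now apply Lemma~\ref{lemma:graded}.
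\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Using the extra variable $y_0$, homogenize each of $f$ and $g_l$ with respect to $y_1,\dots,y_{27}$. Call the results $F$ and $G_l$, and let $J$ be the ideal of $R$ generated by the~$G_l$. We show that $F$ belongs to $(JR_\frakp)^\star$, but not to $J^\star R_\frakp$.

The substitution $y_i\mapsto y_i/y_0$ defines a homomorphism $K[x_0,\dots,x_{11}]\to R_\frakp$ that takes $f$ and $g_l$ to unit multiples of $F$ and $G_l$. Hence $F\in(JR_\frakp)^\star$, by Proposition~\ref{proposition:family}~(1) and persistence.

Suppose that $uF\in J^\star$ for some $u\in R\setminus\frakp$. The image of $u$ modulo $\frakp$ is a nonzero polynomial or power series in $y_0,\dots,y_{27}$; let $u_0$ be its nonzero form of least degree. Let $\Omega$ be a field containing both $\FF$ and $\CC$. A Zariski dense subset of $\CC^{27}$ remains dense in $\Omega^{27}$, so there is a point $b\in\Sigma(\CC)$ with $f_b\notin I_b^\star$ and $u_0(1,b)\neq0$. Consider the homomorphism
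\[
R\to\Omega((t))[[x_0,\dots,x_{11}]],\qquad (y_0,y_1,\dots,y_{27})\longmapsto t\cdot(1,b).
\]
It takes $u$ to a unit, and takes $F$ and $G_l$ to unit multiples of $f_b$ and $(g_l)_b$. By persistence, $f_b$ lies in the solid closure of the extension of $I_b$ to this power series ring. Lemma~\ref{lemma:graded}, applied over $\Omega((t))$, then gives $f_b\in I_b^\star$, contrary to the choice of $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{section:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If $\calL$ is nef, one may take $\calM_0=\calM_1=\calG=\calL$ in Proposition~\ref{proposition:lifting}, so every class in $H^1(X,\calL)$ is solid. This special case already accounts for the example of Roberts:

\begin{example}
Let $I=(x^3,y^3,z^3)$ and $f=x^2y^2z^2$ in $\CC[x,y,z]$. With $d=6$, the sheaf $\calE$ in~\eqref{equation:syzygy} is a vector bundle on $\PP^2$, generated by the three Koszul relations. Thus $\calO(1)$ is nef on $\PP(\calE)$, and Lemma~\ref{lemma:model} gives $f\in I^\star$, as was shown in \cite{Roberts}.
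\end{example}

The same special case shows why the abelian surface is needed:

\begin{example}
Repeat Construction~\ref{construction:fivefold} with $A$ replaced by a point. The class
\[
D_0=Q_1+3Q_2=r_{Q_2}(\Gamma)
\]
is a Cremona transform of $\Gamma$, and so is globally generated for all $p$ in a dense open set. For these $p$, the line bundle $\calL=\calM_0+\calG$ is globally generated, and $\alpha$ is solid. The open set meets all but finitely many of the hypersurfaces $V_m$. Thus the curves of Lemma~\ref{lemma:plane} do not by themselves obstruct solidity: they do so once the terms of each series are made to vanish along $N$ at the rate $\tau$.
\end{example}

\begin{remark}
We have not tried to minimize the number of variables in Theorem~\ref{theorem:main}. The ideal $IR_\frakp$ that we obtain is not primary to the maximal ideal, and we do not know whether there is an example with that additional property. Our argument also does not decide whether solid closure in characteristic zero commutes with inverting a single element.
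\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
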